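# Rank-Based Brownian Particles with Skew-Elastic Collisions: Strong Solutions Beyond Triple Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ Brownian particles with drifts and dispersions assigned by rank, which drag one another through their collision local times. Strong solvability of such systems has been known for two particles and, for more particles with rank-dependent dispersions, only until three of them meet. We show that after this time both outcomes occur. If the variances are close to a concave sequence and the drags are small, there is a pathwise unique, strong solution for all times, even when triple collisions take place. If there is no drag and three consecutive variances are sufficiently convex, in an explicit sense, there is no strong solution.

## 1 Introduction

Place $n$ particles on the line, and let $r_i(t)$ be the rank of the $i$-th one, counted from the top, with ties broken by name. The particle of rank $k$ receives drift $\delta_k\in\mathbb R$ and dispersion $\sigma_k>0$, and colliding particles are displaced in proportion to their local times:
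$$
dX_i=\delta_{r_i}\,dt+\sigma_{r_i}\,dB_i+\sum_{j\ne i}\Big(q^+_{ij}\,dL^{X_i-X_j}+q^-_{ij}\,dL^{X_j-X_i}\Big),\qquad i=1,\dots,n. \tag{1.1}
$$
Here $B$ is an $n$-dimensional Brownian motion, $X$ is a continuous semimartingale, and local time is normalized by $dY^+=\mathbf 1_{\{Y>0\}}dY+dL^Y$. We write $|\delta|=\max|\delta_k|$ and $|q|=\max|q^\pm_{ij}|$, and call the system *frictionless* if $q=0$.

For $n=2$, Fernholz, Ichiba & Karatzas [5] obtained a pathwise unique, strong solution under a condition which in our notation reads
$$
\zeta_{ij}\zeta_{ji}\ge0,\quad \zeta_{ij}+\zeta_{ji}\neq0,\qquad\text{where }\ \zeta_{ij}:=1-q^+_{ij}+q^-_{ji}. \tag{1.2}
$$
They asked for an extension to (1.1) with arbitrary $n$. Up to the first triple collision this follows by localization (Proposition 2.4). Our subject is what happens afterwards.

### 1.1 Preview

Fix $n\ge3$ and $\sigma^*\in(0,\infty)^n$ such that $k\mapsto(\sigma_k^*)^2$ is concave. **Theorem 4.3** provides $\eta>0$ with the following property. If
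$$
\max_k|\sigma_k-\sigma^*_k|\le\eta,\qquad |q|\le\eta\,\min_k(\sigma_k-\sigma_{k+1})^2, \tag{1.3}
$$
then *(1.1) has a pathwise unique, strong solution on $[0,\infty)$*, for all drifts and all initial positions with no four coordinates equal. This covers every frictionless system with nearly equal dispersions. Such a system has triple collisions with positive probability unless its variances are concave.

Some restriction on the dispersions is unavoidable. For three dispersions put $s_k=\sigma_k^2$, $S=\sqrt{s_1s_2+s_2s_3+s_1s_3}$, and
$$
\theta_1=\arctan\frac{s_1-s_2}{2S},\quad\theta_3=\arctan\frac{s_3-s_2}{2S},\quad \xi=\arctan\frac S{s_2},\qquad
\varkappa(\sigma_1,\sigma_2,\sigma_3):=\frac{\theta_1+\theta_3}{\xi}. \tag{1.4}
$$
**Theorem 5.2** states that *a frictionless system with $\varkappa(\sigma_{k-1},\sigma_k,\sigma_{k+1})>2/3$ for some $k$ has no strong solution*, whatever its drifts and initial position. An example is $\sigma=(6,1,\dots,1)$.

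For three frictionless particles we obtain the following picture, with an absolute constant $\varkappa_0>0$ (Corollary 6.1).

| Range | Triple collisions | Strong solution |
|---|---|---|
| $\varkappa\le0$ | no | yes |
| $0<\varkappa\le\varkappa_0$ | yes | yes |
| $\varkappa>2/3$ | yes | no |

Section 2 collects tools. Section 3 proves pathwise uniqueness for three particles, by showing that binary collisions contract the relative distance between two solutions. Section 4 constructs the solution and passes to $n$ particles. Section 5 proves the negative result, and Section 6 treats special cases.

### 1.2 Extant Work and Open Questions

The frictionless system has a weak solution, unique in distribution, by Bass & Pardoux [4]. It is strong for $n=2$ by Fernholz, Ichiba, Karatzas & Prokaj [6], and up to the first triple collision for all $n$ by Ichiba, Karatzas & Shkolnikov [11]. Karatzas, Pal & Shkolnikov [12] obtained the analogue for drags assigned by rank. The recent paper [7] records [11] as the known result for $n\ge3$. Sznitman & Varadhan [17] treat equal dispersions with drags parallel to the collision hyperplanes, a case our theorem does not contain.

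Sarantsev [16] proved that the frictionless system avoids triple collisions exactly when $k\mapsto\sigma_k^2$ is concave. Ichiba & Karatzas [10] found that the degenerate system with $\sigma=(1,0,1)$ ceases to be strong after its first triple collision, and conjectured that this is the general behavior for $n\ge3$. Theorem 4.3 refutes the conjecture in that generality. Theorem 5.2 confirms the loss of strength for an open set of nondegenerate frictionless systems.

Several of our tools are borrowed. The exponent $\varkappa$ and the harmonic functions of §3.1 come from Varadhan & Williams [19]. Lemma 2.3 is the method of Le Gall [14], in the form used in [5, 6]. The comparison in Lemma 4.2 is that of [16]. Following two solutions through successive boundary visits is a theme of Bass & Burdzy [3]. Refuting strength by a vanishing perturbation goes back to Barlow [1] and Tsirelson [18].

We do not compute $\eta$ or $\varkappa_0$, and we do not decide the range $\varkappa_0<\varkappa\le2/3$. Large drags after a triple collision, and starting points with four equal coordinates, also remain open.

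## 2 On Collision Local Times

Let $\Pi$ be the orthogonal projection onto $\mathbb H=\{x\in\mathbb R^n:\sum x_i=0\}$, and set
$$
Z=\Pi X,\qquad Y_{ij}=X_i-X_j,\qquad \Lambda=\sum_{i\ne j}L^{Y_{ij}}.
$$
The process $Z$ satisfies a closed equation, and $X$ is recovered from $(Z,B)$ by integration. The *walls* $\{x_i=x_j\}$ divide space into *chambers*. No time is spent on the walls, since $\langle Y_{ij}\rangle$ grows at a positive rate. We write $\boldsymbol\sigma(X)=\operatorname{diag}(\sigma_{r_i})$.

We take $\sigma$ within a small distance $\eta$ of a reference vector $\sigma^*\in[0,\infty)^n$ with at most one zero entry. Unless stated otherwise, the positive constants $c,C$ depend only on $n$ and $\sigma^*$. Estimates proved from time $0$ hold conditionally from any stopping time, with the same proofs.

### 2.1 Perturbations

An *$\eta$-perturbation* is a continuous semimartingale with
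$$
dX=\boldsymbol\sigma(X)\,dB+dE,\qquad |dE_i|\le\eta\,(dt+d\Lambda). \tag{2.1}
$$
Solutions of (1.1) with $|\delta|,|q|\le\eta$ are examples. The rescaled solution $X(r^2t)/r$ solves (1.1) with drifts $r\delta$ and the same $\sigma,q$. Hence *the drifts may be assumed as small as we please*.

Write $L^{Y}(t)-L^Y(s)=Y^+(t)-Y^+(s)-\int_s^t\mathbf 1_{\{Y>0\}}dY$, sum over $Y=Y_{ij}$, and absorb the term $C\eta(\Lambda(t)-\Lambda(s))$ on the left. This gives
$$
\Lambda(t)-\Lambda(s)\le C\sum_M|M(t)-M(s)|+C\eta\,(t-s), \tag{2.2}
$$
where $M$ runs over the martingale parts of the $Y_{ij}$ and $Y_{ij}^+$. In particular, perturbations with bounded initial values are tight together with their local times, and they cannot explode.

Let $\tau$ be the exit time from $\{|Z|<K\}$, where $K\ge1$ and $\eta K$ is small. Itô's formula for $|Z|^2$ gives $c\,\mathbb E\tau\le K^2+C\eta K\,\mathbb E(\tau+\Lambda(\tau))$, after localization. Together with (2.2), this yields
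$$
\mathbb E\tau\le CK^2,\qquad \mathbb E\Lambda(\tau)\le CK. \tag{2.3}
$$

Let $\mathbb Q$ be the Girsanov measure that gives $B$ an adapted drift $\vartheta$ on $[0,T]$, with $|\vartheta|\le b$. By the Cauchy–Schwarz inequality,
$$
\mathbb P(\mathcal G)\ge e^{-b^2T}\,\mathbb Q(\mathcal G)^2,\qquad\mathcal G\in\mathfrak F(T), \tag{2.4}
$$
and the same holds with $\mathbb P$ and $\mathbb Q$ interchanged.

**Lemma 2.1.** *Given $a,b>0$, there are $t_0,c_1>0$ such that, for small $\eta$, every $\eta$-perturbation and every $b$-Lipschitz path $\gamma:[0,1]\to\mathbb H$ starting at $Z(0)$ satisfy*
$$\mathbb P\big(|Z(t)-\gamma(t/t_0)|\le a\ \text{ for all } t\le t_0\big)\ge c_1 .$$

*Proof.* Choose $\vartheta$ with $\Pi\boldsymbol\sigma(X)\vartheta=\gamma'(t/t_0)/t_0$ and $|\vartheta|\le Cb/t_0$. This is possible because at most one dispersion is small. By (2.2), the $\mathbb Q$-mean of the largest deviation from the path is at most $C\sqrt{t_0}+C\eta(1+b)$. Make this less than $a/2$ and use (2.4). ∎

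**Lemma 2.2.** *Let $X^m$ be continuous semimartingales, in filtrations for which $B^m$ are Brownian motions. Suppose that $d\langle Y^m_{ij}\rangle/dt\in[c,C]$, and that on bounded intervals the finite-variation parts have bounded expected variation. If $(X^m,B^m)\to(X,B)$ in law, then for every bounded $f$ that is constant on each chamber, the integrals $\int f(X^m)\,dt$ and $\int f(X^m)\,dB^m$ converge jointly to the corresponding integrals for $(X,B)$.*

*Proof.* Tanaka's formula bounds the expected local time of $Y^m_{ij}$ uniformly in the level. The expected time spent within distance $a$ of the walls before time $T$ is therefore at most $C_Ta$, and this bound passes to the limit. So $f$ can be replaced by a continuous function, with a uniformly small error in $L^2$. For continuous $f$ the convergence is standard. ∎

### 2.2 Binary Collisions

Suppose that particles $i,j$ occupy ranks $k,k+1$ and meet no other particle. With $Y=Y_{ij}$, put
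$$
\begin{gathered}
\Phi_i=X_i-q^+_{ij}Y^+-q^-_{ij}Y^-,\qquad \Phi_j=X_j-q^-_{ji}Y^+-q^+_{ji}Y^-,\\
U=\Phi_i-\Phi_j=\zeta_{ij}Y^+-\zeta_{ji}Y^- .
\end{gathered}\tag{2.5}
$$
By Tanaka's formula the local times cancel. Thus $(\Phi_i,\Phi_j)$ is an Itô process whose coefficients depend only on the sign of $Y$. In particular, on $\{\pm Y>0\}$,
$$
dU=\Sigma_\pm\cdot d(B_i,B_j)+b_\pm\,dt,\qquad \Sigma_+=\zeta_{ij}(\sigma_k,-\sigma_{k+1}),\quad\Sigma_-=\zeta_{ji}(\sigma_{k+1},-\sigma_k), \tag{2.6}
$$
with $b_\pm=O(|\delta|)$. If $\zeta_{ij}\zeta_{ji}>0$, the segment $[\Sigma_-,\Sigma_+]$ avoids the origin.

**Lemma 2.3.** *Let $U,U'$ be Itô processes up to a stopping time $\tau$, with drifts bounded by $b$. Suppose every convex combination of them has quadratic variation rate in $[c,C]$. Then*
$$
A(t):=\int_0^t\frac{\mathbf 1_{\{UU'<0\}}}{|U-U'|}\,ds\qquad\text{satisfies}\qquad\mathbb EA(\tau)\le C\big(\sqrt{\mathbb E\tau}+b\,\mathbb E\tau\big).
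$$
*If moreover the coefficients of $U$ and $U'$ agree on $\{UU'>0\}$, then $U-U'$ is absorbed at zero.*

*Proof.* Let $f_\gamma(u)=\sqrt{\gamma+u^2}$ and $U^s=U'+s(U-U')$. Itô's formula bounds $\mathbb E\int_0^\tau f_\gamma''(U^s)\,dt$ by $C(\sqrt{\mathbb E\tau}+b\,\mathbb E\tau)$. On $\{UU'<0\}$ we have $\int_0^1f''_\gamma(U^s)\,ds\to2/|U-U'|$ as $\gamma\downarrow0$. Fatou's lemma gives the first claim.

Under the additional hypothesis, both the drift and the quadratic variation of $V=U-U'$ are dominated by $C|V|\,dA$. By the occupation formula, $V$ has no local time at zero. So $e^{-CA}|V|$ is a nonnegative local supermartingale. ∎

**Proposition 2.4.** *If (1.2) holds for every pair, then (1.1) has a pathwise unique, strong solution up to the first triple collision. This time is understood as the limit, as $r\downarrow0$, of the first time three particles lie in an interval of length $2r$.*

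*Proof.* Here constants may depend on all parameters. Consider first an isolated pair, as in [5]. If $\zeta_{ij}\zeta_{ji}>0$, then (2.6) is a nondegenerate equation for $U$. It has a weak solution and is pathwise unique by Lemma 2.3, so the solution is strong. It determines $Y$ and then $X_i,X_j$, and Tanaka's formula shows that these solve (1.1).

If $\zeta_{ij}=0\ne\zeta_{ji}$, then (2.5) shows that $dY^-$ has no local time term, so $Y^-$ is absorbed at zero. From then on, $Y$ is the Skorokhod reflection of a Brownian motion with drift. Conversely, this construction gives a solution.

For general $n$ we localize as in [11]. Cut the configuration at all gaps of size at least $r$, which leaves singletons and pairs. Run these separately until one of the cut gaps shrinks to $r/2$, and then cut again. Each stage lasts a fixed positive time with conditional probability bounded below, so the stages do not accumulate. Finally let $r\downarrow0$. ∎

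## 3 Analysis

In this section $n=3$. We assume (1.3), where $\sigma^*$ has at most one zero entry and $2(\sigma_2^*)^2\ge(\sigma_1^*)^2+(\sigma_3^*)^2$. Put
$$\varepsilon=|\sigma_1-\sigma_2|\vee|\sigma_2-\sigma_3|.$$
If $\varepsilon=0$, then $q=0$, and Veretennikov's theorem [20] on Brownian motion with bounded measurable drift gives a pathwise unique, strong solution. We therefore assume $\varepsilon>0$ and, by scaling, $|\delta|\le\eta\varepsilon^2$. The constants in §§3.1–3.4 do not depend on $\varepsilon$.

### 3.1 The Corner

Let $g_1,g_2$ be the upper and lower gaps of $z\in\mathbb H$, and set
$$\omega=g_1+wg_2=re^{\mathrm i\varphi},\qquad w=\frac{s_2+\mathrm iS}{s_2+s_3}.$$
Each chamber is mapped onto the wedge $0<\varphi<\xi$. Since $s_1+s_2(1-w)^2+s_3w^2=0$, the generator of the driftless, frictionless system becomes a positive multiple of the Laplacian.

The normals to the two walls become the directions $2w-1$ and $2-w$. Hence a smooth function $f(\omega)$ is $C^1$ across the walls, and Itô's formula applies to it away from the origin, provided that
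$$
\partial_\varphi f=\tan\theta_3\; r\partial_rf\quad(\varphi=0),\qquad \partial_\varphi f=-\tan\theta_1\; r\partial_rf\quad(\varphi=\xi). \tag{3.1}
$$
For any positive $\sigma$, the harmonic function
$$
\psi(z)=r^\varkappa\cos(\varkappa\varphi-\theta_3) \tag{3.2}
$$
satisfies (3.1) and is comparable to $|z|^\varkappa$. It will be used in Section 5.

**Lemma 3.1.** *(a) There is $C_0$ such that, for every $K>1$ and all sufficiently small $\eta$, the following holds. If an $\eta$-perturbation has $|Z(0)|=1$, and the stopping time $\tau$ does not exceed the exit time of $|Z|$ from $(1/K,K)$, then $\mathbb E\log|Z(\tau)|\ge-C_0$.*

*(b) Given $p>0$, there is $K$ such that, for small $\eta$ and $|Z(0)|=r\le R\le1$,*
$$
\mathbb P\big(|Z|\text{ reaches }R\text{ before }r/K\big)\ge\tfrac14(r/R)^p. \tag{3.3}
$$

*Proof.* In the coordinates built from $\sigma^*$, take $u=\log r+h(\varphi)$, where $h$ is quadratic with $h'(0)=\tan\theta_3$ and $h'(\xi)=-\tan\theta_1$. Then (3.1) holds. Concavity of the variances gives $h''\ge0$, so $u$ is subharmonic. By Itô's formula and (2.3), $\mathbb Eu(Z(\tau))\ge u(Z(0))-C_K\eta$. Since $u-\log|z|$ is bounded, (a) follows.

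For large $K$, part (a) shows that $|Z|$ is multiplied by $K$ before it is divided by $K$ with probability at least $1/3$. Along these successive times, $2^{\log_K|Z|}$ is therefore a submartingale. Optional stopping gives (b) as soon as $\log_K2\le p$. ∎

### 3.2 Two Solutions Along One Wall

Let $X,X'$ be solutions driven by the same $B$, and set
$$
D=Z-Z',\qquad\Theta=|Z|\vee\frac{|D|}{\varepsilon^2},\qquad\rho=\frac{|D|}{\varepsilon^2\,\Theta}\in[0,1],
$$
with $\rho=0$ if $\Theta=0$. We regard $\Theta$ as the scale of the pair and $\rho$ as its relative distance. For $\{i,j,l\}=\{1,2,3\}$ put
$$\mathcal N_l=(D_i-D_l)^2+(D_j-D_l)^2\in\big[\,|D|^2,\,3|D|^2\,\big].$$

In this subsection and the next, $|Z(0)|=1$ and $0<\rho(0)\le\rho_0$. We stop at
$$\tau_*=\inf\{t:\ |Z(t)|\notin(1/K,K)\ \text{ or }\ |D(t)|=\rho_1\varepsilon^2\}.$$
The constants $K,\rho_1,\rho_0,\eta$ will be chosen in this order. From the outset we take $\rho_0<\rho_1$ and $\eta K$ small, and we take $\rho_1$ so small that $\Theta=|Z|$ and $|D|\le|Z|/100$ on $[0,\tau_*]$.

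A *top phase* is a time interval during which one name $l$ is strictly first in both solutions. In a *bottom phase*, one name is strictly last in both. A phase is *completed* when this name ties with another in one of the solutions, and it is cut short at $\tau_*$. Since $|D|\le|Z|/100$, a phase is in progress at time $0$. For the same reason, each completed phase is followed by one of the other kind, which starts with one solution on the wall of the colliding pair.

Replacing $X$ by $-X$ if necessary, we assume $|\sigma_2-\sigma_3|=\varepsilon$. The larger jump in dispersion is then felt in the top phases.

In a phase with isolated name $l$, define $\Delta_i=(\Phi_i-X_l)-(\Phi_i'-X_l')$, and likewise $\Delta_j$. Then
$$\Delta_i=D_i-D_l+O(\eta|D|),\qquad\Delta_i-\Delta_j=U-U'.$$
Set
$$
\Delta=\pm\tfrac1{\sqrt2}\big((\Delta_i+\Delta_j)+\mathrm i\,(\Delta_i-\Delta_j)\big),
$$
with the sign chosen so that $\operatorname{Im}\Delta\ge0$ at the start. By Lemma 2.3, $\Delta$ stays in the closed upper half-plane. Also $|\Delta|^2=\mathcal N_l\,(1+O(\eta))$.

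**Lemma 3.2.** *(a) During a phase, $\Delta$ does not vanish. The increment of $\log\Delta$ is $M+\mathcal E$, where $M$ is a complex martingale and the total variation $\|\mathcal E\|$ satisfies*
$$\mathbb E\|\mathcal E\|\le C\eta K,\qquad \mathbb E\exp\big(c\sup|M|+c\|\mathcal E\|\big)\le C .$$
*The constants do not depend on $K$.*

*(b) Suppose a top phase starts with one solution on the wall $\{x_i=x_j\}$. The probability that it is completed with $D_i\ne D_j$ is at most $CK\rho_1\log(1/\rho_1)+C\eta K^3$.*

*Proof.* (a) Let $i,j$ occupy ranks $k,k+1$, and put $e=\sigma_k-\sigma_{k+1}$ and $J=\mathbf 1_{\{UU'<0\}}$. Since $|q|\le C\eta|e|$, formula (2.5) gives
$$
d(\Delta_i,\Delta_j)=\pm J\,\big(\Gamma\,d(B_i,B_j)+O(|\delta|)\,dt\big),\qquad\Gamma=e\,\big(\operatorname{diag}(1,-1)+O(\eta)\big). \tag{3.4}
$$
Let $dH=e^2J|\Delta|^{-2}dt$, and let $A$ be as in Lemma 2.3. The complex bracket of $\Delta$ with itself is $O(\eta)e^2J\,dt$, and $|\Delta|\ge|U-U'|/\sqrt2$. So, as long as $\Delta\neq0$, Itô's formula yields
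$$
\tfrac12dH\le d\langle\operatorname{Re}M\rangle,\ d\langle\operatorname{Im}M\rangle\le2\,dH,\qquad|d\mathcal E|\le C\eta\,(dH+dA).
$$

Lemma 2.3 and (2.3) give $\mathbb EA\le CK$. Now apply Itô's formula to the square of $\arg\Delta\in[0,\pi]$. After localization,
$$\pi^2\ge\tfrac12\mathbb EH-C\eta\,(\mathbb EH+K),$$
so $\mathbb EH\le C$.

These bounds hold conditionally from every stopping time. By Khasminskii's lemma, $H$ and $\eta A$ have bounded exponential moments of some fixed order. The same then holds for $\sup|M|$ and $\|\mathcal E\|$. In particular $\log\Delta$ stays finite.

(b) We may assume $U>U'$ at the start. Stop when $U=U'$ or the phase ends. Put $v=(U-U')/\varepsilon^2\le C\rho_1$. By (3.4), $d\langle v\rangle\ge v\,dA$, and the drift of $v$ is $O(\eta)\,v\,dA$. Hence $v\log(1/v)+A/4$ is a nonnegative local supermartingale, and
$$\mathbb EA\le C\rho_1\log(1/\rho_1).$$

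Next consider $F(u,u')=\int_0^1|u'+s(u-u')|\,ds$ on $\{u>u'\}$. It equals $|u+u'|/2$ if $uu'\ge0$, and $(u^2+u'^2)/(2(u-u'))$ otherwise. It is $C^1$ with bounded gradient, and its second derivatives are bounded by $C\,\mathbf 1_{\{uu'<0\}}/(u-u')$. Initially $F(U,U')\le C\rho_1$. By Itô's formula, at the stopping time
$$\mathbb EF(U,U')\le C\rho_1+C\,\mathbb EA+C\eta K^2 .$$

If the phase is completed, one solution is on a neighboring wall, so $F(U,U')\ge c/K$. Finally, $U=U'$ is equivalent to $D_i=D_j$, and this equality persists for the rest of the phase. Markov's inequality gives the claim. ∎

### 3.3 Contraction of Nearby Solutions

**Lemma 3.3.** *The constants can be chosen so that, for some $\beta\in(0,1)$ and a stopping time $\tau\le\tau_*$,*
$$
\mathbb E\rho(\tau)^\beta\le(1-\beta/2)\,\rho(0)^\beta,\qquad\mathbb E\sup_{t\le\tau}|D(t)|^\beta\le C|D(0)|^\beta .
$$
*Either $\tau=\tau_*$, or $Z$ has turned through an angle of at least $\pi/4$ by time $\tau$.*

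*Proof.* A *cycle* consists of a top phase that starts on its wall, followed by a bottom phase. At most two phases precede the first cycle. Let $\tau$ be the minimum of $\tau_*$ and the end of the $m$-th cycle, where $m$ will be chosen before $K$. By Lemma 3.2(a),
$$
\Xi:=\sup_{t\le\tau}\Big|\log\frac{|D(t)|}{|D(0)|}\Big|\qquad\text{satisfies}\qquad\mathbb Ee^{c\,\Xi}\le C_m, \tag{3.5}
$$
with $C_m$ independent of $K$.

• *The good event.* Let $\mathcal G$ be the event that all $m$ cycles are completed, and that each of their top phases ends with $D_i=D_j$. For fixed $m$, we can make $\mathbb P(\mathcal G^c)$ as small as we wish, as follows.

By Lemma 2.1, with probability at least $c$ the process $Z$ makes a full turn before $|Z|$ changes by a factor of $2$. A full turn completes the current phase. Before $|Z|$ leaves $(1/K,K)$ there are at least $\lfloor\log_2K\rfloor$ such trials. So for large $K$, an exit before $2m+2$ phases are completed is unlikely.

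Next choose $\rho_1$ by Lemma 3.2(b). Then choose $\rho_0$ so small that, by (3.5), $|D|$ is unlikely to reach $\rho_1\varepsilon^2$. Finally choose $\eta$.

• *One cycle on $\mathcal G$.* Let $l$ be the leader in the top phase, $h$ the last name in the bottom phase, and $j$ the third name. The next leader $l'$ is either $l$ or $j$.

After the top phase we have $D_j=D_h$ and $\mathcal N_l=2d^2$, where $d=D_l-D_h$. In the bottom phase the colliding pair is $(l,j)$, and $\Delta$ starts from $|d|e^{\mathrm i\pi/4}(1+O(\eta))$. Write its final argument as $\pi/4+t$, with $t\in[-\pi/4,3\pi/4]$. At the end of the cycle, $(\Delta_l,\Delta_j)=\pm|\Delta|(\cos t,-\sin t)$. Hence, up to factors $1+O(\eta)$,
$$
\mathcal N_l=|\Delta|^2f(t),\qquad\mathcal N_j=|\Delta|^2\big(f(t)-\cos2t\big),\qquad f(t):=1+\cos^2t+\sin2t .
$$

We claim that on this interval, for an absolute constant $c_0>0$,
$$
f(t)\le2e^t,\qquad f(t)-\cos2t\le2e^{\,t-c_0}. \tag{3.6}
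$$
For $t\ge0$ we have $f(t)\le2+2t$. On $[-\pi/4,0]$ we have $f'-f=-\sin t\,(4\cos t+3\sin t)\ge0$, and $f(0)=2$. This proves the first inequality.

For the second, by compactness it suffices to show $f(t)-\cos2t<2e^t$. For $|t|<\pi/4$ this follows from the first inequality. At $t=-\pi/4$ it reads $1/2<2e^{-\pi/4}$. For $t\ge\pi/4$ the left side is at most $3<2e^{\pi/4}$.

Let $I_1,I_2$ be the increments of $\log\Delta$ in the two phases. By (3.6),
$$
\log\mathcal N_{l'}(\text{end})-\log\mathcal N_l(\text{start})\le2\operatorname{Re}(I_1+I_2)+\operatorname{Im}I_2-c_0\mathbf 1_{\{l'=j\}}+C\eta. \tag{3.7}
$$

• *The leader changes often.* At the start of the bottom phase, one solution lies on the wall $\{x_l=x_j\}$. By Lemma 2.1, with conditional probability at least $c_1$ it follows a circular arc through the chamber $\{x_j>x_l>x_h\}$ and across the next wall. Here $c_1$ does not depend on $m$ or $K$. Unless $\tau_*$ intervenes, this forces $l'=j$. So for each cycle,
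$$\mathbb P\big(\mathcal G\cap\{l'=j\}\big)\ge c_1-2\,\mathbb P(\mathcal G^c).$$

• *Conclusion.* Sum (3.7) over the cycles. The martingale parts, stopped at $\tau$, have mean zero and $L^2$-norm at most $C_m$. The initial phases contribute at most $C$ in mean. Using (3.5) and the Cauchy–Schwarz inequality on $\mathcal G^c$, and then Lemma 3.1(a), we get
$$
\mathbb E\log\frac{\rho(\tau)}{\rho(0)}=\mathbb E\log\frac{|D(\tau)|}{|D(0)|}-\mathbb E\log|Z(\tau)|\le C-\frac{c_0c_1}2\,m+C_m\Big(\eta K+\sqrt{\mathbb P(\mathcal G^c)}\Big).
$$
Choose $m$, and then the other constants, so that the right side is at most $-1$. Now $|\log(\rho(\tau)/\rho(0))|\le\Xi+\log K$ and $e^x\le1+x+x^2e^{|x|}$. Both assertions therefore follow from (3.5) for small $\beta$. ∎

### 3.4 Bringing Distant Solutions Together

**Lemma 3.4.** *Given $\rho_0>0$, there are $T,K_2,c_2>0$ such that, for small $\eta$, every pair with $\Theta(0)=1$ satisfies*
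$$\mathbb P\Big(\sup_{t\le T}\Theta(t)<K_2,\ \ \rho(T)\le\rho_0/2\Big)\ge c_2 .$$

*Proof.* We push both solutions into the same chamber. This lemma does not use the convention of §3.2, so by reflection we may assume $\sigma_1^*,\sigma_2^*>0$. Let $\mathbb Q$ give $B$ the constant drift $(b_0,1,-1)$ on $[0,T]$, where $b_0\min(\sigma_1,\sigma_2)\ge2\max_k\sigma_k$.

By (2.2), if $\eta$ is small in terms of $T$, the terms of (1.1) containing $\delta$ or $q$ have $\mathbb Q$-expected variation at most $\varepsilon^2$. The constants $c,C$ below do not depend on $T$.

Suppose that under $\mathbb Q$ a difference $Y=Y_{ij}$ has drift at least $c$, apart from a term of expected variation at most $C$. Fix a small $\kappa>0$ and $a\le1$, and apply Itô's formula to primitives of the two functions
$$
1\wedge e^{-\kappa y}\qquad\text{and}\qquad (y+a)^+\mathbf 1_{\{y\le a\}}+2a\,e^{-\kappa(y-a)}\mathbf 1_{\{y>a\}}.
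$$
The first primitive is bounded above, and the second has oscillation $O(a)$. We obtain
$$
\mathbb E^{\mathbb Q}\int_0^T\mathbf 1_{\{Y\le0\}}dt\le C,\qquad\mathbb E^{\mathbb Q}\int_0^T\mathbf 1_{\{|Y|\le a\}}dt\le Ca. \tag{3.8}
$$
The hypothesis holds for $Y_{13}$ and $Y_{23}$. It then holds for $Y_{12}$ too, because its drift is at least $c$ on $\{Y_{13}>0\}$. All of this applies to $X'$ as well.

Stop when $|D|=N\varepsilon^2$, where $N>1$. If the two rankings differ, then for some $i<j$ one of $Y_{ij},Y'_{ij}$ is nonpositive and $|Y_{ij}|\le\sqrt2|D|$. By (3.8), the expected time $I$ during which they differ is at most $C\min(1,N\varepsilon^2)$. The dispersions differ by at most $2\varepsilon$, so at the stopping time
$$
\mathbb E^{\mathbb Q}|D|\le C\big(\varepsilon^2+\varepsilon I+\varepsilon\sqrt I\,\big)\le C\sqrt N\,\varepsilon^2 .
$$
Fix $N$ so large that $|D|<N\varepsilon^2$ on $[0,T]$ with $\mathbb Q$-probability at least $3/4$.

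For large $T$, with $\mathbb Q$-probability at least $3/4$ we also have $|Z(T)|\ge cT$ and $\sup_{t\le T}|Z(t)|\le CT$. On the intersection of the two events, $\rho(T)\le N/(cT)$. Choose $T$ accordingly and apply (2.4). ∎

### 3.5 Pathwise Uniqueness

**Proposition 3.5.** *For small $\eta$, pathwise uniqueness holds from every initial position.*

*Proof.* Put $W=(1\wedge\rho/\rho_0)^\beta$. From a state with $0<\Theta\le1$, rescale to $\Theta=1$, which only reduces the drifts. Then define one *step* as follows.

- If $0<\rho<\rho_0$, run until the time $\tau$ of Lemma 3.3.
- If $\rho\ge\rho_0$, run until time $T$ or until $\Theta=K_2$, as in Lemma 3.4.
- If $\rho=0$, run until $|Z|$ leaves $(1/K,K)$. Here $D$ remains zero by Proposition 2.4.

The two lemmas give constants $\lambda<1$ and $K_1$ such that each step multiplies $W$ by at most $\lambda$ in conditional mean, and multiplies $\Theta$ by at most $K_1$. Choose $p\in(0,\beta)$ with $\lambda K_1^p<1$. Then $\Theta^pW$ decays geometrically in mean along the steps. Decrease $\eta$ so that (3.3) holds with exponent $p/2$. From now on, constants may depend on all parameters.

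Fix $a>0$. The conditional probability that $|D|$ reaches $a$ during a step is at most $C_a\Theta^pW$, evaluated at the start of the step. For the first kind of step this follows from the second bound in Lemma 3.3. For the second kind it follows from $W=1$ and the bound $|D|\le\varepsilon^2K_1\Theta$.

Start both solutions with $Z(0)=Z'(0)=0$. Let $T_R$ be the first time that $\Theta=R:=1/(1+\varepsilon^2)$, and take $r<R\wedge(a/\varepsilon^2)$. An *attempt* begins when $\Theta$ rises from $0$ to $r$, and it ends when $\Theta$ next reaches $0$ or $R$.

Run successive steps from the beginning of an attempt. Each step takes a definite time or produces a definite displacement, on the scale of $\Theta$. By continuity, the steps cannot accumulate before the attempt ends. Summing over the steps,
$$
\mathbb P\big(|D|\text{ reaches }a\text{ during the attempt}\ \big|\ \text{the past}\big)\le C_a\,r^p .
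$$

At the beginning of an attempt, one of $|Z|,|Z'|$ is at least $cr$. By (3.3), with conditional probability at least $cr^{p/2}$ it reaches $1$ before $0$, and this forces $\Theta\ge R$. The expected number of attempts before $T_R$ is therefore at most $Cr^{-p/2}$. Between attempts, $|D|\le\varepsilon^2r<a$. Consequently
$$
\mathbb P\Big(\sup_{t\le T_R}|D(t)|\ge a\Big)\le C_a\,r^{p/2}\longrightarrow0\qquad(r\downarrow0).
$$

So two solutions that leave the origin together agree until $|Z|=R$. By Proposition 2.4, solutions that agree at a point other than the origin continue to agree until they reach it. We alternate these two facts. By continuity, the alternation times do not accumulate. ∎

## 4 Synthesis

### 4.1 Three Particles

**Proposition 4.1.** *Let $n=3$, and let $\sigma^*$ have concave squares and at most one zero entry. There is $\eta>0$ such that, under (1.3), the system (1.1) has a pathwise unique, strong solution for all drifts and all initial positions.*

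*Proof.* By Proposition 3.5 and the Yamada–Watanabe theorem, it suffices to construct a weak solution.

Define $X^r$ as follows. Whenever $Z^r$ hits $0$, run a weak solution of the frictionless system until $|Z^r|=r$. Then follow Proposition 2.4 until $Z^r$ returns to $0$. By (2.2), this defines a continuous perturbation for all times, and the family $(X^r,B,(L^{Y^r_{ij}})_{i\ne j})$ is tight.

We claim that, for small $a$ and uniformly in $r$,
$$
\mathbb E\int_0^T\mathbf 1_{\{|Z^r|\le a\}}\,d\Lambda^r\le C_T\sqrt a . \tag{4.1}
$$
Take $K$ from (3.3) with $p=1/2$. By (2.3) and scaling, each crossing from $\{|Z^r|\le a\}$ to $\{|Z^r|=Ka\}$ contributes at most $Ca$ in mean. After such a crossing, by (3.3) and (2.2), with conditional probability at least $c\sqrt a$ the process stays outside $\{|Z^r|\le a\}$ for a fixed positive time. So the expected number of crossings begun before $T$ is at most $C_T/\sqrt a$. This proves (4.1).

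Let $(X,B,(\ell_{ij}))$ be a limit in law as $r\downarrow0$. By (4.1) with $a=r$, the omitted drag tends to zero. By Lemma 2.2, $X$ satisfies (1.1) with $\ell_{ij}$ in place of $L^{Y_{ij}}$. The measure $d\ell_{ij}$ is carried by $\{Y_{ij}=0\}$, and by (4.1) it does not charge $\{Z=0\}$.

It remains to pass to the limit in Tanaka's formula for $(Y^r_{ij})^+$. Lemma 2.2 handles the $dt$ and $dB$ terms. The local times of the pair $\{i,j\}$ contribute nothing to $\int\mathbf 1_{\{Y_{ij}>0\}}dY_{ij}$, either before or after the limit. For any other pair $\{k,l\}$ we have $Y_{ij}\ne0$ almost everywhere with respect to $d\ell_{kl}$, so those integrals converge too. Hence $\ell_{ij}=L^{Y_{ij}}$. ∎

### 4.2 Collisions of Four or More Particles

We use two facts about reflected Brownian motion in an orthant, with covariance $\mathcal A$, drift $\mu$, and a reflection matrix $\mathcal R$ that is a nonsingular $M$-matrix with unit diagonal.

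- The process is pathwise nondecreasing in its starting point, in $\mu$, and in the entries of $\mathcal R$ ([15]; see also [16]).
- Let $\mathcal D$ be the diagonal part of $\mathcal A$. If $\mathcal R\mathcal D+\mathcal D\mathcal R^{\mathsf T}=2\mathcal A$ and $\mathcal R^{-1}\mu<0$, there is a stationary law that is a product of exponential laws [9].

**Lemma 4.2.** *Let $n\ge4$, and let $\sigma^*$ be positive with concave squares. For small $\eta$, an $\eta$-perturbation with $Z(0)\ne0$ never reaches $Z=0$.*

*Proof.* Consider first the driftless, frictionless system with $\sigma=\sigma^*$, and put $s_k=\sigma_k^2$. Its gaps form a reflected Brownian motion $\mathfrak g$ with tridiagonal matrices [16]:
$$\mathcal A_{kk}=s_k+s_{k+1},\qquad\mathcal A_{k,k+1}=-s_{k+1},\qquad\mathcal R_{k,k\pm1}=-\tfrac12 .$$
Let $\bar{\mathcal R}$ be symmetric and tridiagonal, with unit diagonal and
$$\bar{\mathcal R}_{k,k+1}=-\frac{2s_{k+1}}{s_k+2s_{k+1}+s_{k+2}}\le-\frac12 .$$
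Then $\bar{\mathcal R}\mathcal D+\mathcal D\bar{\mathcal R}=2\mathcal A$. Testing this identity on eigenvectors shows that $\bar{\mathcal R}$ is positive definite, hence a nonsingular $M$-matrix.

Let $\bar{\mathfrak g}$ be the stationary process with reflection matrix $\bar{\mathcal R}$ and drift $(-1,\dots,-1)$, driven by the same noise. Start $Z$ at a unit vector $z_0$ with equal gaps. The event $\{\bar{\mathfrak g}(0)\le\mathfrak g(0)\}$ has positive probability and is independent of $\mathfrak g$. On it, $\bar{\mathfrak g}\le\mathfrak g$ at all times. Thus, for $r\le1$ and all $t$,
$$\mathbb P_{z_0}(|Z(t)|\le r)\le Cr^{n-1}\le Cr^3 .$$

A visit to $\{|Z|\le r\}$ is followed by an expected time of at least $cr^2$ in $\{|Z|\le2r\}$, within the next unit of time. So the probability of a visit before time $r^{-1/2}$ is at most $C\sqrt r$. Together with (2.3), this gives
$$
\mathbb P_z\big(|Z|\text{ reaches }r\text{ before }2\big)\le C_1\sqrt r \tag{4.2}
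$$
for $z=z_0$. For $r<1/2$, the left side is a nonnegative harmonic function of a uniformly elliptic diffusion in $\{1/2<|z|<2\}$. By the Krylov–Safonov Harnack inequality [2, Chapter V], its values on the unit sphere are comparable. So (4.2) holds for all unit vectors $z$, with a larger $C_1$.

Fix $r$ so small that
$$\big(1-2C_1\sqrt r\big)\log\tfrac32+2C_1\sqrt r\,\log r>0 .$$
By (2.2) and Lemma 2.2, every limit of $\eta$-perturbations as $\eta\downarrow0$ solves the system just considered. Hence, for small $\eta$, every perturbation with $|Z(0)|=1$ reaches $r$ before $3/2$ with probability at most $2C_1\sqrt r$.

Now observe $\log|Z|$ each time $|Z|$ has been multiplied by $r$ or by $3/2$, and stop when $|Z|>1$. This gives a submartingale that is bounded above, so it cannot tend to $-\infty$. ∎

### 4.3 Any Number of Particles

**Theorem 4.3.** *Let $n\ge3$, and let $\sigma^*\in(0,\infty)^n$ have concave squares. There is $\eta>0$ such that, under (1.3), the system (1.1) has a pathwise unique, strong solution on $[0,\infty)$, for all drifts and all initial positions with no four coordinates equal. In particular the solution is unique in distribution, and $X$ and $B$ generate the same filtration.*

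*Proof.* Choose $\eta$ small enough for Proposition 4.1 and Lemma 4.2 to apply to every block of consecutive ranks. Rescale so that the drifts are small.

As long as no four particles lie in an interval of length $3r$, cutting at all gaps of size at least $r$ leaves blocks of at most three particles. Each block has a pathwise unique, strong solution. Uniqueness also holds up to stopping times, because a stopped solution can be continued by the strong solution. Localizing as in Proposition 2.4 and letting $r\downarrow0$, we obtain a pathwise unique, strong solution up to a time $T_4$.

On $\{T_4<\infty\}$, (2.2) shows that the path converges to a configuration in which at least four particles coincide. From some rational time until $T_4$, the particles of this cluster occupy fixed consecutive ranks and meet no others.

For each rational time and each set of names occupying consecutive ranks, follow that subsystem until it meets another particle or until $T_4$. Then continue it by a frictionless weak solution. The result is a perturbation, so by Lemma 4.2 it does not collapse to a point. There are countably many such choices, so $T_4=\infty$ almost surely.

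Finally, $B$ is recovered from $X$ by solving (1.1) for $dB$. ∎

## 5 Failure of Strength

In this section $q=0$, the dispersions are arbitrary positive numbers, and constants may depend on $\sigma$ and $\delta$.

The threshold $2/3$ comes from an elementary inequality. A vector $u\in\mathbb R^3$ with $\sum u_i=0$ satisfies $\sum u_i^4=|u|^4/2$. For any unit vector $e\in\mathbb H$, the Cauchy–Schwarz inequality therefore gives
$$
\sum_iu_i^2e_i^2\le\tfrac12|u|^2=\tfrac34\operatorname{tr}\big(\Pi\operatorname{diag}(u_i^2)\,\Pi\big). \tag{5.1}
$$

**Proposition 5.1.** *Let $n=3$ and $\varkappa>2/3$. There are two solutions started at a triple point and driven by the same Brownian motion, such that almost surely they differ on every interval $[0,t]$, $t>0$.*

*Proof.* Fix $p\in(2/3,\varkappa\wedge1)$ and $\nu\in(0,1)$. Let $X$ solve (1.1). Let $X'$ solve (1.1) with the same $B$ and an extra term $\nu\,dB^\circ$, where $B^\circ$ is an independent Brownian motion. Both start at the triple point. The joint equation has bounded, measurable, uniformly nondegenerate coefficients, so it has a weak solution [13]. No constant below depends on $\nu$.

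Let $\mathbb Q$ be the Girsanov measure on $[0,2]$ that removes the drift of $X$. All expectations in this proof are taken under $\mathbb Q$. Put $D=Z-Z'$, and let $J$ be the indicator that the two rankings differ. Let $u_i$ be the difference between the dispersions of name $i$ in $X$ and in $X'$.

Then $\sum u_i=0$, the drift of $D$ is bounded by $CJ$, and its covariance is $\Pi\operatorname{diag}(u_i^2)\Pi+\nu^2\Pi$. Fix $t,a\in(0,1]$ and define
$$
\tau=t\wedge\inf\{s:|D(s)|=a\},\qquad G(\cdot)=\int_0^\cdot|D|^{p-2}\big(|u|^2+\nu^2\big)\,ds .
$$

• *An upper bound for $G$.* By (5.1), the largest eigenvalue of the covariance is at most $3/4$ of its trace. Moreover $1-\frac34(2-p)>0$. Apply Itô's formula to $(\gamma+|D|^2)^{p/2}$ and let $\gamma\downarrow0$, to get
$$
c\,\mathbb EG(\tau+a^2)\le\mathbb E|D(\tau+a^2)|^p+C\,\mathbb E\int_0^{\tau+a^2}|D|^{p-1}J\,ds .
$$
The first term on the right is at most $Ca^p$. In the second term,
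$$|D|^{p-1}J\le a^pJ/|D|+a^{p-1}\mathbf 1_{\{s>\tau\}} .$$
Lemma 2.3, applied to the pairs $Y_{ij},Y'_{ij}$, gives $\mathbb E\int_0^2J/|D|\,ds\le C$. Therefore
$$
\mathbb EG(\tau+a^2)\le Ca^p. \tag{5.2}
$$

• *Each triple collision increases $G$.* Choose $r\in(0,a]$ with $r^{\varkappa-p}\le\nu^2$, and a small constant $t_0\le1$. Put $T_0=0$ and
$$
d_k=|D(T_k)|\vee r,\qquad T_k'=T_k+t_0d_k^2,\qquad T_{k+1}=\inf\{s\ge T_k':Z(s)=0\}.
$$
We claim that on $\{T_k\le\tau\}$,
$$
\mathbb E\big[G(T_k')-G(T_k)\,\big|\,\mathfrak F(T_k)\big]\ge c\,d_k^\varkappa. \tag{5.3}
$$
With conditional probability at least $1-Ct_0$, neither $Z$ nor $Z'$ moves by more than $d_k/10$ during $[T_k,T_k']$. On this event $|D|\le2d_k$. If $|D(T_k)|<r$, the term $\nu^2$ alone contributes $c\nu^2r^p\ge cr^\varkappa$.

Otherwise $|Z'(T_k)|=d_k$, so one of the two gaps of $X'$ is at least $d_k/\sqrt2$. On the event just described, some name $l$ determined at time $T_k$ then keeps the same extreme rank in $X'$.

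Meanwhile $X$ restarts from a triple point. By symmetry and uniqueness in distribution [4], at almost every later time $l$ has each rank in $X$ with conditional probability $1/3$. The dispersions are not all equal, since $\varkappa>0$. So at almost every time in $[T_k,T_k']$, we have $|u|\ge c$ and $|D|\le2d_k$ with conditional probability at least $1/3-Ct_0\ge1/6$. This contributes $cd_k^p\ge cd_k^\varkappa$, and (5.3) follows.

• *Triple collisions are frequent.* Take $\psi$ from (3.2). The conditional mean of $\sup_{[T_k,T_k']}\psi(Z)$ is at most $Cd_k^\varkappa$. On $[T_k',T_{k+1}]$ the process $\psi(Z)$ is a nonnegative supermartingale. Split according to the interval $[T_k,T_{k+1})$ that contains $\tau$, and then use (5.3) and (5.2):
$$
\mathbb E\,\psi(Z(\tau))\le C\,\mathbb E\sum_{k:\,T_k\le\tau}d_k^\varkappa\le C\,\mathbb EG(\tau+a^2)\le Ca^p .
$$

• *Conclusion.* On the event $\{\sup_{[0,t]}|D|<a\}$ we have $\tau=t$. Hence
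$$
\mathbb Q\Big(\sup_{[0,t]}|D|<a\Big)\le\mathbb Q\big(\psi(Z(t))\le a^{p/2}\big)+Ca^{p/2}.
$$
The $\mathbb Q$-law of $Z(t)$ does not depend on $\nu$. It has no atom at $0$, by scaling and because no time is spent on the walls. So the right side tends to zero as $a\downarrow0$, uniformly in $\nu$. By (2.4), the same is true of $\mathbb P(\sup_{[0,t]}|D|<a)$.

Now let $\nu\downarrow0$ along a sequence for which $(X,X',B)$ converges in law. By Lemma 2.2, both limits solve (1.1) with the same $B$. The set $\{\sup_{[0,t]}|D|<a\}$ is open, so the bound passes to the limit. Letting $a\downarrow0$ completes the proof. ∎

**Theorem 5.2.** *Let $n\ge3$ and $q=0$, and suppose $\varkappa(\sigma_{k-1},\sigma_k,\sigma_{k+1})>2/3$ for some $k$. Then, for all drifts and every initial position, pathwise uniqueness fails and (1.1) has no strong solution.*

*Proof.* Let $T$ be the first time at which names $1,2,3$ coincide at ranks $k-1,k,k+1$, while all other gaps are at least $1$. We first show that $\mathbb P(T<\infty)>0$. By Girsanov's theorem we may take $\delta=0$ for this purpose.

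By Lemma 2.1, with positive probability these names come within distance $r$ of one another at those ranks, with all other gaps larger than $2$. Apply the supermartingale $\psi$ and (2.3) to this triple. With probability tending to $1$ as $r\downarrow0$, it collides before its diameter reaches $\sqrt r$ and before another gap falls to $1$.

Now run one weak solution until $T$, and continue it in two ways. For the triple, use an independent copy of the pair from Proposition 5.1. Move the remaining particles by common independent Brownian motions. Do this until one of the other gaps closes in either copy. After that, continue both copies by weak solutions with a common Brownian motion, using the Yamada–Watanabe coupling. This gives two solutions with the same $B$ that differ on $\{T<\infty\}$.

The law of $X$ is unique [4], and $B$ is a functional of $X$, so the law of $(X,B)$ is unique. If one solution were a functional of $B$, every solution would be that same functional of $B$. This contradicts the construction above. ∎

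## 6 Some Special Cases

### 6.1 Three Frictionless Particles

By (1.4), $\varkappa>0$ exactly when $s_1+s_3>2s_2$. By [16], this is also the condition for triple collisions to occur with positive probability.

**Corollary 6.1.** *There is an absolute constant $\varkappa_0>0$ such that, for $n=3$, $q=0$, all drifts and all initial positions, the system (1.1) has a pathwise unique, strong solution if $\varkappa\le\varkappa_0$, and has no strong solution if $\varkappa>2/3$.*

*Proof.* The second statement is Theorem 5.2. For $\varkappa\le0$, apply Proposition 4.1 with $\sigma^*=\sigma$.

For $\varkappa>0$, normalize $s_1+s_2+s_3=1$ by a linear time change. The addition formula for the tangent gives
$$
\tan(\varkappa\xi)=\frac{2S\,(s_1+s_3-2s_2)}{3s_1s_3+5s_2(s_1+s_3)-s_2^2}\ge\frac25\,(s_1+s_3-2s_2),
$$
because the denominator lies in $(0,5S^2]$ and $S\le1$. So if $\varkappa$ is small, $s$ is close to the compact segment
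$$\{s_2=1/3,\ \ s_1+s_3=2/3,\ \ s_1,s_3\ge0\}.$$
Each point of this segment has at most one zero entry. Finitely many of the neighborhoods given by Proposition 4.1 therefore cover it. ∎

### 6.2 A Volatile Leader

Take any $n\ge3$, $q=0$, $\sigma=(\varsigma,1,\dots,1)$, and distinct initial positions. There are three regimes.

- For $\varsigma\le1$ there are no triple collisions, and the solution is strong by [11, 16].
- For $1<\varsigma\le1+\eta$, with $\eta$ depending only on $n$, the top three particles collide with positive probability [16]. The solution is nevertheless strong, by Theorem 4.3.
- For $\varsigma\ge6$ we have $\theta_3=0$, $\xi<\pi/2$ and
$$\tan\theta_1=\frac{\varsigma^2-1}{2\sqrt{2\varsigma^2+1}}>\sqrt3 .$$
Thus $\varkappa>2/3$, and by Theorem 5.2 there is no strong solution.

*Remark 6.2.* For $n=3$, in the formal limit $\varsigma\to\infty$ only the leader moves. The relative positions then form a Walsh Brownian motion on three rays, with a separate driving noise on each ray. Hajri & Raimond [8] deduced from Tsirelson's theorem [18] that this equation has no strong solution. This limit suggested Theorem 5.2, but it plays no part in the proof.

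## References

1. M.T. Barlow, One-dimensional stochastic differential equations with no strong solution. *J. London Math. Soc.* **26** (1982) 335–347.
2. R.F. Bass, *Diffusions and Elliptic Operators.* Springer, 1998.
3. R.F. Bass, K. Burdzy, Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection. arXiv:2405.06144.
4. R.F. Bass, E. Pardoux, Uniqueness for diffusions with piecewise constant coefficients. *Probab. Theory Relat. Fields* **76** (1987) 557–572.
5. E.R. Fernholz, T. Ichiba, I. Karatzas, Two Brownian particles with rank-based characteristics and skew-elastic collisions. arXiv:1206.4350.
6. E.R. Fernholz, T. Ichiba, I. Karatzas, V. Prokaj, Planar diffusions with rank-based characteristics and perturbed Tanaka equations. *Probab. Theory Relat. Fields* **156** (2013) 343–374.
7. H. Guérin, N. Krell, Well-posedness of state-dependent rank-based interacting systems. arXiv:2601.06383.
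8. H. Hajri, O. Raimond, Stochastic flows and an interface SDE on metric graphs. *Stochastic Process. Appl.* **126** (2016) 33–65.
9. J.M. Harrison, R.J. Williams, Brownian models of open queueing networks with homogeneous customer populations. *Stochastics* **22** (1987) 77–115.
10. T. Ichiba, I. Karatzas, Degenerate competing three-particle systems. arXiv:2006.04970.
11. T. Ichiba, I. Karatzas, M. Shkolnikov, Strong solutions of stochastic equations with rank-based coefficients. *Probab. Theory Relat. Fields* **156** (2013) 229–248.
12. I. Karatzas, S. Pal, M. Shkolnikov, Systems of Brownian particles with asymmetric collisions. arXiv:1210.0259.
13. N.V. Krylov, *Controlled Diffusion Processes.* Springer, 1980.
14. J.F. Le Gall, Applications du temps local aux équations différentielles stochastiques unidimensionnelles. *Lecture Notes in Math.* **986** (1983) 15–31.
15. S. Ramasubramanian, A subsidy-surplus model and the Skorokhod problem in an orthant. *Math. Oper. Res.* **25** (2000) 509–538.
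16. A. Sarantsev, Triple and simultaneous collisions of competing Brownian particles. *Electron. J. Probab.* **20** (2015); arXiv:1401.6255.
17. A.S. Sznitman, S.R.S. Varadhan, A multidimensional process involving local time. *Probab. Theory Relat. Fields* **71** (1986) 553–579.
18. B. Tsirelson, Triple points: from non-Brownian filtrations to harmonic measures. *Geom. Funct. Anal.* **7** (1997) 1096–1142.
19. S.R.S. Varadhan, R.J. Williams, Brownian motion in a wedge with oblique reflection. *Comm. Pure Appl. Math.* **38** (1985) 405–443.
20. A.Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations. *Math. USSR Sbornik* **39** (1981) 387–403.
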